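\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\S{{\mathbb S}}
\def\RF{{\sf RF}}
\def\NT{{\sf NT}}
\def\sM{{\sf M}}
\def\MP{{\sf MP}}
\def\Bias{{\sf Bias}}
\def\proj{{\mathsf P}}
\def\sT{{\mathsf T}}
\def\cF{{\mathcal F}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\tr{\operatorname{Tr}}
\def\de{{\rm d}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\tO{\widetilde O}
\def\hD{\widehat D}
\def\hS{\widehat\Sigma}
\def\ha{\hat a}
\def\hk{\hat\kappa}
\def\hq{\hat q}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

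\begin{document}

\title{Linearized two-layers neural networks at all polynomial scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study regression on the $d$-dimensional sphere with the random features (\RF) and neural tangent (\NT) linearizations of a network with $N$ neurons. Ghorbani, Mei, Misiakiewicz and Montanari showed that, with infinitely many samples and $N$ away from integer powers of $d$, both models fit a polynomial. For \NT\ with $n<\infty$ samples, the test error was subsequently obtained when $Nd\ge n(\log d)^C$ and $n$ is away from the critical scales $d^2,d^3,\dots$

We determine the asymptotic test error of ridge regression in both models for all polynomial scalings of $n$ and $N$. The target function is deterministic and the ridge parameter may vanish. The only excluded scaling is the interpolation peak, where the error diverges. We also find the approximation error at the critical widths. It is governed by a Marchenko--Pastur law, except for \NT\ with $N\asymp d$, and at equal number of parameters \NT\ is strictly worse than \RF\ there. Finally, we prove that \NT\ interpolates arbitrary labels as soon as $Nd\ge(1+\eps)n$.
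\end{abstract}

\tableofcontents

\section{Introduction and main results}

We observe i.i.d.\ pairs $(x_i,y_i)_{i\le n}$, with $x_i$ uniform on the sphere $\S^{d-1}(\sqrt d)$ of radius $\sqrt d$ in $\R^d$. The goal is to estimate $f_d(x)=\E[y\,|\,x]$ in $L^2=L^2(\S^{d-1}(\sqrt d))$, and we write $\tau^2=\E(y-f_d(x))^2$ for the noise level. We ask how the error of a linearized two-layers network depends jointly on the sample size, the width and the regularization, when the first two grow polynomially with $d$.

\subsection{Background}

Let $W\in\R^{N\times d}$ have i.i.d.\ rows $w_1,\dots,w_N$, uniform on the unit sphere and independent of the data. Linearizing a network with activation $\sigma$ in its second or in its first layer gives, respectively, the classes \cite{RR08,JGH18}
\[
\cF_\RF(W)=\Big\{\sum_{i\le N}a_i\,\sigma(\<w_i,x\>):a_i\in\R\Big\},\qquad
\cF_\NT(W)=\Big\{\sum_{i\le N}\<a_i,x\>\,\sigma'(\<w_i,x\>):a_i\in\R^d\Big\}.
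\]
We treat them together. Set $(\varphi,r)=(\sigma,1)$ for \RF\ and $(\varphi,r)=(\sigma',d)$ for \NT, so that the number of parameters is $p=Nr$. One neuron defines a linear map $T(w):\R^r\to L^2$, namely
\[
T(w)a=a\,\varphi(\<w,\cdot\,\>)\quad(\RF),\qquad\qquad T(w)a=\<a,\cdot\,\>\,\varphi(\<w,\cdot\,\>)\quad(\NT).
\]
The feature vector $z(x)\in\R^p$ is defined by $\<a,z(\cdot)\>=p^{-1/2}\sum_iT(w_i)a_i$. In both models $|z(x)|^2=N^{-1}\sum_i\varphi(\<w_i,x\>)^2$. Let $Z\in\R^{n\times p}$ have rows $z_i=z(x_i)$. Ridge regression returns
\[
\hat f_\lambda=\<\ha,z(\cdot)\>,\qquad \ha=\arg\min_{a\in\R^p}\Big\{\sum_{i\le n}(y_i-\<a,z_i\>)^2+\lambda|a|^2\Big\},
\]
and for $\lambda=0$ we take the minimizer of least norm. For $\sM\in\{\RF,\NT\}$, the approximation error and the test error are
\[
R_\sM(f_d,W)=\inf_{f\in\cF_\sM(W)}\|f_d-f\|_{L^2}^2,\qquad\qquad R^{\rm test}_\sM(\lambda)=\|f_d-\hat f_\lambda\|_{L^2}^2 .
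\]

Let $\proj_k$ be the projection onto spherical harmonics of degree $k$, and $\proj_{>\ell}=\sum_{k>\ell}\proj_k$. Theorems 1 and 2 of \cite{GMMM21} show that $R_\sM(f_d,W)\approx\|\proj_{>\ell}f_d\|_{L^2}^2$ when $d^{\ell+\delta}\le p\le d^{\ell+1-\delta}$. The approximation error is thus a staircase. These theorems do not describe the passage from one step to the next, and they take $n=\infty$.

\subsection{A parenthesis on earlier results}

For \RF, much of the remaining picture is known. Mei and Montanari \cite{MM22} solved the case $n\asymp N\asymp d$. Mei, Misiakiewicz and Montanari \cite{MMM22} proved that the staircase is governed by $\min(n,N)$ when $n$ and $N$ are well separated from each other and from integer powers of $d$. Hu, Lu and Misiakiewicz \cite{HLM24} obtained the test error at all polynomial scalings, for $\lambda>0$ and for targets whose high-frequency coefficients are random. They conjectured that their formula holds for fixed targets, and left open whether the limits $\lambda\to0$ and $d\to\infty$ commute.

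Less is known for \NT. Montanari and Zhong \cite{MZ22} proved that, if $Nd\ge n(\log Nd)^C$ and $n$ stays a polylogarithmic factor away from $d^2,d^3,\dots$, then the model interpolates and has the test error of its infinite-width limit. Benigni and Paquette \cite{BP25} found the limiting spectrum of the empirical kernel for $N\asymp d$, $n\asymp d^2$. The approximation error at $N\asymp d$ was computed in \cite{GMMM19} for quadratic activation and target. We know of no earlier formula for the \NT\ test error at general polynomial scales with $Nd\lesssim n<\infty$, or for its approximation error at general critical widths.

\subsection{An example}

Take the ReLU activation and a target that is a spherical harmonic of degree two with unit norm. Give each model as many parameters as there are such harmonics, $p\sim d^2/2$. By Corollary \ref{cor:sep} below, the \RF\ approximation error tends to the positive root of $a^2+ta=t$ with $t=\pi-3$, which is about $0.31$. The \NT\ error is asymptotically at least the root with $t=\pi/2-1$, which is about $0.52$. Now take instead $p=d^{5/2}$ and $\lambda=0$. Both models can represent the target, and by Corollary \ref{cor:plateau} both have test error close to $\tau^2$, whether $n=p/2$ or $n=2p$.

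\subsection{Summary of main results}

The activation is assumed to be non-polynomial and piecewise smooth, and to satisfy a mild non-degeneracy condition. ReLU is allowed.
\begin{description}
\item[Approximation error.] Theorem \ref{thm:app} gives $R_\sM(f_d,W)$ at every polynomial width, including $p\asymp d^\ell$. The models agree on the steps of the staircase, but between steps \NT\ is strictly worse.
\item[Test error.] Theorem \ref{thm:test}, our main result, gives $R_\sM^{\rm test}(\lambda)$ for all polynomial $n,N$ and all $\lambda\ge0$, for deterministic targets. For \NT\ it covers the underparametrized regime, the double descent at $n\asymp Nd$, and the critical scales. For \RF\ it answers the two questions of \cite{HLM24} recalled above, within our class of activations.
\item[Interpolation threshold.] Theorem \ref{thm:sv} shows that $Z$ has full rank, with smallest singular value at least an inverse power of $\log d$, once $n/p$ is bounded away from one. This replaces the condition $Nd\ge n(\log Nd)^C$ of \cite{MZ22} for interpolation by the optimal $Nd\ge(1+\eps)n$.
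\end{description}

\section{Approximation error of linearized neural networks}

All limits are as $d\to\infty$, and $N,n,\lambda,f_d$ may depend on $d$. Let $V_k$ be the space of spherical harmonics of degree $k$ and $B_k=\dim V_k\sim d^k/k!$. For $G\sim{\sf N}(0,1)$, let $\mu_k(\psi)=\E[\psi(G){\rm He}_k(G)]$ be the $k$-th Hermite coefficient of $\psi$. By rotational invariance, the infinite-width kernel operator takes the form
\[
K=\frac1r\,\E\big[T(w)T(w)^*\big]=\sum_{k\ge0}\xi_k\proj_k .
\]
For fixed $k$ we have $\xi_kB_k\to\chi_k$ (Lemma \ref{lem:neuron}), where
\begin{equation}\label{eq:chi}
\chi_k=\mu_k(\sigma)^2/k!\quad(\RF),\qquad\qquad \chi_k=k\,\mu_k(\sigma)^2/k!\quad(\NT).
\end{equation}

\subsection{Approximation error at every width}

\begin{assumption}[Activation and width]\label{ass:act}
The function $\varphi$ is not a polynomial. Outside a finite set it is $C^1$ and satisfies $|\varphi(u)|+|\varphi'(u)|\le C(1+|u|)^C$. For \NT, $\sigma$ is continuous. Further, $d^\delta\le N\le d^{1/\delta}$ for a constant $\delta\in(0,1)$.
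\end{assumption}

\begin{assumption}[Level $\ell$ at scale $m$]\label{ass:level}
The integer $\ell\ge0$ is fixed, and the sequence $m\le p$ satisfies the following.
\begin{itemize}
\item[(a)] $m/d^\ell$ has a limit in $(0,\infty]$, and $m/d^{\ell+1}\to0$.
\item[(b)] Either $m=o(p)$, or for each $k$ with $d^k=o(m)$ the sequence $p\xi_k$ tends to $0$ or to $\infty$.
\end{itemize}
\end{assumption}

\begin{remark}\label{rmk:ass}
Condition (a) only names the relevant degree: every sequence $1\le m\le d^C$ has a subsequence that satisfies it for some $\ell$. By Lemma \ref{lem:neuron}, condition (b) holds if $\mu_k(\sigma)\ne0$ for all $k\le\max(\ell,2)$, and then $p\xi_k\to\infty$ for the degrees concerned. It also holds for ReLU. In that case $\xi_k=0$ for odd $k\ge3$ by parity, and $\mu_k(\sigma)\neq0$ for all other $k$.
\end{remark}

Given $\ell$, we use the abbreviations
\[
B=B_\ell,\qquad \gamma=p/B,\qquad v=\sum_{k>\ell}\xi_kB_k .
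\]
Since $\varphi$ is not a polynomial, $v$ has a positive limit. Let $\MP_y$ be the Marchenko--Pastur law with mean $1$ and variance $y$. Define a probability measure $\rho$ on $[0,\infty)$ by
\begin{equation}\label{eq:rho}
\rho=\begin{cases}
\text{the law of }(s+s')/2\text{ for independent }s,s'\sim\MP_{2/\gamma},&\text{for \NT\ with }\ell=2,\\
\MP_{1/\gamma},&\text{in all other cases.}
\end{cases}
\end{equation}
In both cases $\rho$ has mean $1$ and variance $1/\gamma$, and $\rho(\{0\})\ge1-\gamma$.

\begin{theorem}[Approximation error]\label{thm:app}
Let $\sM\in\{\RF,\NT\}$. Suppose that Assumption \ref{ass:act} holds, and that Assumption \ref{ass:level} holds with $m=p$. For any sequence $f_d$ bounded in $L^2$,
\[
R_\sM(f_d,W)=\sum_{k<\ell:\;p\xi_k\to0}\|\proj_kf_d\|_{L^2}^2+\|\proj_\ell f_d\|_{L^2}^2\int\frac{v\,\rho(\de s)}{v+p\xi_\ell s}+\|\proj_{>\ell}f_d\|_{L^2}^2+o_\P(1).
\]
\end{theorem}

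The proof is in Section \ref{sec:pf-app}. The first sum collects the degrees that the activation lacks, and is empty for generic $\sigma$. If moreover $p/d^\ell\to\infty$, the integral vanishes and we recover the staircase of \cite{GMMM21}.

\subsection{Separation between \RF\ and \NT}

Let $a_\sM$ be the limit of the integral in Theorem \ref{thm:app}. It is the fraction of the degree-$\ell$ component that the model fails to capture. For $t>0$, let $a(\gamma,t)$ be the root in $(0,1)$ of $(1-a)(a+t)=\gamma a$.

\begin{corollary}\label{cor:sep}
Suppose that both models satisfy the hypotheses of Theorem \ref{thm:app} with the same $\sigma$ and $\ell\ge2$. Suppose that $\mu_\ell(\sigma)\ne0$ and that $p/B\to\gamma_0\in(0,\infty)$ for both. Let $t_\sM=\sum_{k>\ell}\chi_k/\chi_\ell$, with $\chi_k$ as in \eqref{eq:chi}. Then
\[
a_\RF=a(\gamma_0,t_\RF)<a(\gamma_0,t_\NT)\le a_\NT,
\]
and the last inequality is an equality if $\ell\ge3$.
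\end{corollary}

The reason is visible in \eqref{eq:chi}. Differentiating the activation shifts weight to higher degrees, and these act as a ridge penalty on degree $\ell$.

\section{Generalization error at finite width}

\subsection{Test error of ridge and ridgeless regression}

The relevant scale is now
\[
m=\min\Big(p,\frac n{1+\lambda}\Big).
\]
Given the level $\ell$, let
\begin{equation}\label{eq:nu}
\nu=(p-B)\,\delta_{v/p}+B\cdot{\rm Law}\big(v/p+\xi_\ell s\big),\quad s\sim\rho,\qquad\qquad D_j(\kappa)=\int\Big(\frac u{u+\kappa}\Big)^j\nu(\de u).
\end{equation}
Because $\rho(\{0\})\ge1-\gamma$, $\nu$ is a positive measure of mass $p$. It will describe the spectrum of the feature covariance. Let $\kappa_*$ be the unique positive solution of
\begin{equation}\label{eq:fixed}
\frac\lambda\kappa+D_1(\kappa)=n,
\end{equation}
except that $\kappa_*=0$ when $\lambda=0$ and $n\ge p$. Finally, with $\omega=\kappa+v/p$, define
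\begin{equation}\label{eq:bias}
\Bias(\kappa)=\sum_{k<\ell}\frac{\omega^2\,\|\proj_kf_d\|_{L^2}^2}{(\omega+\xi_k)^2}
+\|\proj_\ell f_d\|_{L^2}^2\int\frac{\omega^2+\xi_\ell s\,v/p}{(\omega+\xi_\ell s)^2}\,\rho(\de s)+\|\proj_{>\ell}f_d\|_{L^2}^2 .
\end{equation}

\begin{theorem}[Test error]\label{thm:test}
Let $\sM\in\{\RF,\NT\}$, $d^\delta\le n\le d^{1/\delta}$ and $\lambda\ge0$. Suppose that Assumption \ref{ass:act} holds, and that Assumption \ref{ass:level} holds with $m=\min(p,n/(1+\lambda))$. Suppose that the variables $y^2$ are uniformly integrable as $d$ varies, and that for some constant $\eps>0$
\begin{equation}\label{eq:offpeak}
\lambda+|n/p-1|\ge\eps .
\end{equation}
Then $1-D_2(\kappa_*)/n$ is bounded away from zero, and
\begin{equation}\label{eq:main}
R^{\rm test}_\sM(\lambda)=\frac{\Bias(\kappa_*)+\tau^2}{1-D_2(\kappa_*)/n}-\tau^2+o_\P(1).
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:pf-test}. No smoothness or randomness of $f_d$ is needed, and the noise may depend on $x$. Some integrability condition is necessary, since a target supported on a set of probability $n^{-2}$ is typically not seen in the sample.

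Away from the critical scales the formula simplifies.

\begin{corollary}\label{cor:plateau}
In the setting of Theorem \ref{thm:test}, suppose that $m/d^\ell\to\infty$ and that $m\xi_k\to\infty$ for all $k\le\ell$.
\begin{itemize}
\item[(a)] If $n/p\to0$ or $n/p\to\infty$, then $R^{\rm test}_\sM(\lambda)=\|\proj_{>\ell}f_d\|_{L^2}^2+o_\P(1)$.
\item[(b)] If $\lambda=0$, then
\[
R^{\rm test}_\sM(0)+\tau^2=\frac{\|\proj_{>\ell}f_d\|_{L^2}^2+\tau^2}{1-\min(n,p)/\max(n,p)}+o_\P(1).
\]
\end{itemize}
\end{corollary}

\begin{proof}
Put $\omega_*=\kappa_*+v/p$, which is of order $1/m$ by Lemma \ref{lem:fixed}. Since $\gamma\to\infty$ and $\xi_k/\omega_*\to\infty$ for $k\le\ell$, only the last term of \eqref{eq:bias} survives. Since $B=o(m)$, we have $D_j(\kappa_*)=p\,(v/p\omega_*)^j+o(m)$. Hence $D_2/n=O(m^2/np)+o(1)$, which gives (a). If $\lambda=0$ and $n>p$, then $D_2=p$. If $\lambda=0$ and $n<p$, then $D_1=n$, so $D_2=n^2/p+o(n)$.
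\end{proof}

Part (a) is the \NT\ analogue of the conjecture in \cite[Section 3.5]{GMMM21}: for bounded $\lambda$, the degree that is learnt is set by $\min(n,Nd)$.

\subsection{The interpolation threshold}

Let $s_{\min}(Z)$ be the $\min(n,p)$-th largest singular value of $Z$.

\begin{theorem}[Smallest singular value]\label{thm:sv}
Let $\sM\in\{\RF,\NT\}$. Suppose that Assumption \ref{ass:act} holds, that $d^\delta\le n\le d^{1/\delta}$, and that $|n/p-1|\ge\eps$ for a constant $\eps\in(0,1)$. Then there is $c>0$ such that, with probability tending to one,
\[
s_{\min}(Z)^2\ge c\,(\log d)^{-7}.
\]
\end{theorem}

The proof is in Section \ref{sec:pf-sv}. In particular \NT\ fits arbitrary labels when $Nd\ge(1+\eps)n$, which is impossible when $Nd<n$. In their narrower range, \cite{MZ22} obtain a constant lower bound. We do not know whether the logarithm can be removed in general.

\begin{remark}[The error diverges at the peak]
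Condition \eqref{eq:offpeak} cannot be dropped. Suppose that $\lambda+|n/p-1|\to0$, that the other hypotheses of Theorem \ref{thm:test} hold, and that the noise is ${\sf N}(0,\tau^2)$, independent of $x$, with $\tau>0$ fixed. Then $R_\sM^{\rm test}(\lambda)\to\infty$ in probability.

Indeed, given $Z$, the vector $\ha$ is Gaussian with covariance $\tau^2Z^\sT Z(Z^\sT Z+\lambda)^{-2}$, which decreases in $\lambda$. By Anderson's inequality \cite{And55}, $\P(R^{\rm test}_\sM\le C)$ can only increase if we replace $f_d$ by $0$ and $\lambda$ by a constant $\lambda'>0$. Theorem \ref{thm:test} then applies. The number $b=1-D_1(\kappa_*)/p$ satisfies $b\le p\kappa_*/v$ and $b+o(1)=\lambda'/(p\kappa_*)$. Therefore $1-D_2(\kappa_*)/n\le2b+o(1)\le2\sqrt{\lambda'/v}+o(1)$. Now let $\lambda'\to0$.
\end{remark}

We do not treat polynomial activations, bounded width, or the borderline $p\xi_k\asymp1$ excluded by Assumption \ref{ass:level}.(b). Our results also give no rate of convergence.

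\section{Further related work}

For a given feature covariance, the form of \eqref{eq:fixed} and \eqref{eq:main} is well known \cite{HMRT22,CM24,MS24}. These works assume independent coordinates, or Hanson--Wright and hypercontractivity conditions on the features. Proposition \ref{prop:ridge} needs only an operator-norm estimate, which is easy to verify for \NT. Its proof uses the classical link between leave-one-out residuals and training residuals \cite{GHW79}, which was exploited for risk prediction in \cite{WHS22,MS24}. Deriving concentration of quadratic forms from Lipschitz continuity of the features is an idea of \cite{LLC18}.

Averaging first over the data and then over the weights is also the route of \cite{DLM24}, which treats \RF\ under a concentration hypothesis on the eigenfunctions. Wen et al.\ \cite{WHL25} study \RF\ with general losses and Gaussian covariates for $n\asymp N\asymp d^2$. Infinite-width kernels at critical sample sizes are analyzed in \cite{XHM22,MS24}. For the tangent kernel with $n\asymp N\asymp d$, see \cite{AP20}.

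The classical convolution in \eqref{eq:rho} was found in the spectrum of the empirical tangent kernel by \cite{BP25}, and its atom $(1-N/d)_+^2$ appears in \cite{GMMM19}. That it is confined to degree two parallels the theorem of Alexander and Hirschowitz \cite{AH95}, in which quadrics form the only infinite family of exceptions. For real analytic activations, the generic rank of the \NT\ feature matrix was determined algebraically in \cite{MT24}.

From \cite{GMMM21} we take the decomposition of the Gram matrix by degree, the use of two high degrees to bound it from below, and the Monte Carlo approximation of low-degree targets. Lemma \ref{lem:crit} adapts the leave-one-out proof of the Marchenko--Pastur law \cite{BZ08} to updates of rank $d$. Section \ref{sec:pf-sv} uses a block version of the distance argument of \cite{RV08}, together with a variant of the decoupling bound for Gram matrices in \cite{Ver12}.

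\section{Technical background}

\subsection{Notations and standard inequalities}

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the $L^2$ norm of a function or the operator norm of an operator. Constants $C,c>0$ do not depend on $d$, and $\tO(\cdot)$ hides powers of $\log d$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(d^{-D})$ for every $D$. Polynomially many such events, with uniform bounds, hold simultaneously w.o.p. Their complements contribute negligibly to the mean of a polynomially bounded variable. To prove a limit, we freely pass to subsequences along which ratios such as $\gamma$ and $m/p$ converge in $[0,\infty]$.

We use the following standard facts \cite{Led01,Mec19}.
\begin{itemize}
\item A $1$-Lipschitz function on $\S^{d-1}(\sqrt d)$ deviates from its mean by more than $t$ with probability at most $Ce^{-ct^2}$.
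\item On the unit sphere, ${\rm Var}(F)\le\E|\nabla F|^2/(d-1)$. On $SO(d)$, a function that is $1$-Lipschitz for the Frobenius norm has variance at most $C/d$.
\item (Efron--Stein.) If $F$ is a function of independent variables and $F_i$ does not depend on the $i$-th one, then ${\rm Var}(F)\le\sum_i\E(F-F_i)^2$.
\end{itemize}
Throughout, $L=(\log d)^3$.

\begin{lemma}\label{lem:bern}
Let $\zeta_1,\dots,\zeta_k$ be i.i.d.\ vectors with $\E\zeta\zeta^\sT=S$. Suppose that $k$, their dimension and $\sup|\zeta|$ are at most $d^C$, and that $|\zeta|^2\le b$ w.o.p., where $b\ge d^{-C}$. Then w.o.p.
\[
\tfrac12(kS-Lb\,I)\preceq\sum_{i\le k}\zeta_i\zeta_i^\sT\preceq\tfrac12(3kS+Lb\,I).
\]
\end{lemma}

\begin{proof}
Let $Q=kS+LbI$ and $X_i=Q^{-1/2}\zeta_i\zeta_i^\sT Q^{-1/2}{\bf 1}_{|\zeta_i|^2\le b}$. Then $0\preceq X_i\preceq I/L$ and $\sum_i\E X_i^2\preceq I/L$. The matrix Bernstein inequality \cite[Theorem 1.4]{Tro12} gives $\|\sum_i(X_i-\E X_i)\|\le1/4$ outside an event of probability $2d^Ce^{-cL}$. The truncation is inactive w.o.p.\ and changes the mean of the sum by $o(1)$.
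\end{proof}

\subsection{Spherical harmonics}

See \cite{EF14} and \cite[Section 5]{GMMM21} for the facts in this paragraph. The spaces $V_k$ are irreducible under $SO(d)$, and $B_k$ is nondecreasing in $k$. We identify an element of $V_k$ with the homogeneous harmonic polynomial $Y$ for which it equals $x\mapsto Y(x/\sqrt d)$. An orthonormal basis of $V_k$ satisfies $\sum_jY_j(w)^2=B_k$ for $|w|=1$. Also $\E|\nabla Y(w)|^2=k(2k+d-2)\|Y\|^2$, and the tangential part of the gradient contributes $k(k+d-2)\|Y\|^2$. Partial derivatives of $Y$ are again harmonic, so these identities imply
\begin{equation}\label{eq:point}
Y(w)^2+|\nabla Y(w)|^2+\|\nabla^2Y(w)\|_F^2\le C_kB_k\|Y\|^2\qquad(|w|=1).
\end{equation}
For $\psi$ of polynomial growth, the Funk--Hecke formula provides numbers $g_k(\psi)$ such that
\begin{equation}\label{eq:FH}
\E\big[\psi(\<w,x\>)Y(x/\sqrt d)\big]=g_k(\psi)Y(w),\qquad \|\proj_k\psi(\<w,\cdot\>)\|^2=B_kg_k(\psi)^2\to\frac{\mu_k(\psi)^2}{k!}.
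\end{equation}

\subsection{A single neuron}

Write $g_k=g_k(\varphi)$, with $g_{-1}=0$. For a set $\cS$ of degrees, let $\proj_\cS=\sum_{k\in\cS}\proj_k$.

\begin{lemma}\label{lem:neuron}
We have $\|T(w)\|\le C$, $\xi_kB_k\to\chi_k$ for fixed $k$, and $\tr K\to\sum_k\chi_k$. For \RF, $T(w)^*Y=g_kY(w)$ for $Y\in V_k$. For \NT, the following hold.
\begin{itemize}
\item[(a)] For $Y\in V_k$, $T(w)^*Y=\alpha_k\nabla Y(w)+\sqrt d\,g_{k+1}Y(w)\,w$, where $\alpha_k$ is a scalar with $kB_k\alpha_k^2\to\chi_k$.
\item[(b)] $T(w)^*\proj_\cS T(w)=a_\cS(I-ww^\sT)+b_\cS\,ww^\sT$ for scalars $a_\cS,b_\cS\in[0,C]$. For a single degree, $a_k\to\chi_k$ and $b_k\to\mu_k(u\varphi(u))^2/k!$. Moreover $d\,\xi_0\to\mu_2(\sigma)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
In both models $\xi_kB_k=r^{-1}\tr T(w)^*\proj_kT(w)$ and $\tr K=\E\varphi(\<w,x\>)^2\to\E\varphi(G)^2$. For \RF, everything follows from \eqref{eq:FH}.

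For \NT, note that $\mu_{k-1}(\varphi)=\mu_k(\sigma)$, so $\chi_k=\mu_{k-1}(\varphi)^2/(k-1)!$ for $k\ge1$. The polynomial $\theta_jY(\theta)-|\theta|^2\partial_jY(\theta)/(2k+d-2)$ is harmonic of degree $k+1$, and $\partial_jY$ is harmonic of degree $k-1$. Applying \eqref{eq:FH} to both gives the formula in (a), with
\[
\alpha_k=\sqrt d\,(g_{k-1}-g_{k+1})/(2k+d-2).
\]
The limit follows from \eqref{eq:FH} and $kB_k\sim dB_{k-1}$.

The form of the matrix in (b) follows from invariance under the orthogonal maps that fix $w$. When $\cS$ contains all degrees, the two scalars are $\E[\varphi(x_1)^2x_2^2]$ and $\E[\varphi(x_1)^2x_1^2]$, where $x_1,x_2$ are coordinates of $x$. Both are bounded, and they dominate $a_\cS,b_\cS$ for every $\cS$. Summing the squared tangential part of (a) over a basis gives $(d-1)a_k=\alpha_k^2B_kk(k+d-2)$. Next, $b_k=\|\proj_k[\<w,\cdot\>\varphi(\<w,\cdot\>)]\|^2$, whose limit is given by \eqref{eq:FH}. Finally $\xi_kB_k=((d-1)a_k+b_k)/d$, $a_0=0$, and $\mu_0(u\varphi)=\mu_2(\sigma)$.
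\end{proof}

In particular $\xi_k\le C/B_k$ for all $k$.

\section{Proof of Theorem \ref{thm:app}: approximation error}\label{sec:pf-app}

\subsection{Outline}

Define $T:\R^p\to L^2$ by $Ta=\sum_iT(w_i)a_i$, and set
\[
U=T^*T,\qquad U_\cS=T^*\proj_\cS T,\qquad K_W=TT^*/p .
\]
The feature covariance is $\Sigma=\E_x[zz^\sT]=U/p$. Also $\E K_W=K$ and $\tr K_W=\tr K$. For $\kappa>0$ let $A_\kappa=\kappa(K_W+\kappa)^{-1}$, and let $A_0$ be the projection onto $\cF_\sM(W)^\perp$. Whenever $U+p\kappa$ is invertible,
\[
I-A_\kappa=T(U+p\kappa)^{-1}T^*.
\]
Put $\hD_j(\kappa)=\tr(I-A_\kappa)^j$. We prove the following statement, which is also one half of Theorem \ref{thm:test}.

\begin{proposition}\label{prop:pop}
Suppose that Assumptions \ref{ass:act} and \ref{ass:level} hold and that $\|f_d\|\le C$. Let $\kappa\ge0$ be deterministic, with $\omega=\kappa+v/p\asymp1/m$. Then
\[
\hD_j(\kappa)=D_j(\kappa)+o_\P(m)\quad(j=1,2),\qquad\qquad\|A_\kappa f_d\|^2=\Bias(\kappa)+o_\P(1).
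\]
\end{proposition}

Theorem \ref{thm:app} is the case $\kappa=0$, $m=p$, because $R_\sM(f_d,W)=\|A_0f_d\|^2$. The proposition rests on two lemmas. The first says that degrees above $\ell$ act as a ridge. The second identifies the spectrum in degree $\ell$.

\begin{lemma}\label{lem:high}
Under Assumption \ref{ass:act}, for every fixed $\ell$ there is $c>0$ such that $U_{>\ell}\succeq cI$ with probability tending to one. Moreover, $E=U_{>\ell}-vI$ satisfies $\tr E=0$ and $\E\|E\|_F^2\le C(p^2/d^{\ell+1}+p/d)$.
\end{lemma}

\begin{lemma}\label{lem:crit}
Suppose that Assumption \ref{ass:act} holds, that $\gamma\ge c$ and that $\omega\asymp1/B$. Let $\theta_1,\dots,\theta_B$ be the eigenvalues of $\proj_\ell K_W\proj_\ell$ on $V_\ell$. Then
\[
\frac1B\sum_{j\le B}\frac{\theta_j}{\theta_j+\omega}=\int\frac{\xi_\ell s}{\xi_\ell s+\omega}\,\rho(\de s)+o_\P(1).
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem:high}}

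For independent $w,w'$ we have
\[
\E\|T(w)^*\proj_\cS T(w')\|_F^2=r^2\tr(\proj_\cS K^2)\le Cr^2/B_{\min\cS}.
\]
Hence the off-diagonal blocks of $U_\cS$ have total expected squared Frobenius norm at most $Cp^2/B_{\min\cS}$. The diagonal blocks of $E$ have trace zero. They vanish for \RF, and for \NT\ they have Frobenius norm $O(1)$ by Lemma \ref{lem:neuron}.(b). This proves the claims about $E$.

Neither $\varphi$ nor $u\varphi(u)$ is a polynomial, so each has infinitely many nonzero Hermite coefficients. Choose fixed $k_1,k_2>\ell$ with $\chi_{k_1}>0$ and $\mu_{k_2}(u\varphi)\neq0$, so large that $p^2=o(B_{k_1})$ and $p^2=o(B_{k_2})$. Let $\cS=\{k_1,k_2\}$. The diagonal blocks of $U_\cS$ are bounded below by Lemma \ref{lem:neuron}, and its off-diagonal part is $o_\P(1)$ in Frobenius norm. Finally $U_{>\ell}\succeq U_\cS$. \qed

\subsection{Proof of Lemma \ref{lem:crit}}

Since $K_W$ is an average of $N$ independent operators of rank $r$,
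\[
\E\sum_j(\theta_j-\xi_\ell)^2\le\frac1N\,\E\|T(w)T(w)^*/r\|_F^2\le\frac Cp .
\]
If $\gamma\to\infty$, this gives $B^{-1}\sum_j|\theta_j-\xi_\ell|/\omega=O_\P(\gamma^{-1/2})$. Also $\rho\Rightarrow\delta_1$, and the lemma follows. From now on let $\gamma$ have a finite limit. As $N\to\infty$, this forces $\ell\ge1$ for \RF\ and $\ell\ge2$ for \NT. In particular $r=o(B)$.

\step{Step 1. Normalization.}
Define $\Psi(w):V_\ell\to\R^r$ by
\[
\Psi(w)Y=\frac{Y(w)}{\sqrt B}\quad(\RF),\qquad\qquad\Psi(w)Y=\Big(\frac d{B\ell(2\ell+d-2)}\Big)^{1/2}\nabla Y(w)\quad(\NT).
\]
Then $\E\,\Psi(w)^*\Psi(w)=(r/B)I$. By \eqref{eq:point}, both $\Psi(w)Y$ and its Jacobian in $w$ have Euclidean (Frobenius) norm at most $C\|Y\|$. Let $S=\sum_i\Psi(w_i)^*\Psi(w_i)$.

For \RF, $\proj_\ell K_W\proj_\ell=\xi_\ell S/\gamma$. For \NT, discarding the second term in Lemma \ref{lem:neuron}.(a) changes $T^*|_{V_\ell}$ by an operator of rank at most $N=o(B)$. It turns $B\,\proj_\ell K_W\proj_\ell$ into $(\chi_\ell+o(1))S/\gamma$. Since $B\xi_\ell\to\chi_\ell$, in both models it suffices to show that the spectral law of $S/\gamma$ has the same weak limit as $\rho$, in probability.

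\step{Step 2. The \NT\ model with $\ell=2$.}
Write $Y(w)=w^\sT Fw$ with $F$ symmetric and traceless, and let $\Gamma=(d/N)W^\sT W$. Then $\<Y,SY\>/(\gamma\|Y\|^2)=\tr(F\Gamma F)/\|F\|_F^2$. So $S/\gamma$ is the compression of $F\mapsto(\Gamma F+F\Gamma)/2$, acting on symmetric matrices, to a subspace of codimension one. This map has eigenvalues $(s_i+s_j)/2$ for $i\le j$, where the $s_i$ are the eigenvalues of $\Gamma$. The Marchenko--Pastur theorem \cite{BS10} applies to $\Gamma$ with ratio $d/N\sim2/\gamma$, and gives the claim.

\step{Step 3. All other cases.}
Fix $t>0$ and let $G=(S+t)^{-1}$. Let $G_i$ be the same resolvent with neuron $i$ deleted. Put
\[
M_i=\Psi(w_i)G_i\Psi(w_i)^*\in\R^{r\times r},\qquad \bar s=\E\tr G_1/B .
\]
The operator $G_i-G$ is positive semidefinite with trace at most $r/t$. By Efron--Stein, ${\rm Var}(\tr G/B)\le Nr^2/(Bt)^2\to0$, so $\tr G/B=\bar s+o_\P(1)$. The Woodbury identity gives $B-t\tr G=\sum_i\tr M_i(I+M_i)^{-1}$, and therefore
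\begin{equation}\label{eq:sc}
1-t\bar s=\frac\gamma r\,\E\tr M_1(I+M_1)^{-1}+o(1).
\end{equation}
By rotational invariance $\E M_1$ is scalar, and taking the trace shows that $\E M_1=\bar sI$.

Let $\overline M=\E_{w_1}M_1$, and let $e_1,\dots,e_r$ be the standard basis. The Jacobian bound of Step 1 gives
\[
\sum_{a,b}|\nabla_{w_1}(M_1)_{ab}|^2\le C\sum_b\|G_1\Psi(w_1)^*e_b\|^2\le Cr .
\]
By the Poincar\'e inequality, $\E\|M_1-\overline M\|_F^2\le Cr/d$.

Next, the map $G\mapsto\E_w\Psi(w)G\Psi(w)^*$ preserves positivity and multiplies traces by $r/B$. Deleting one more neuron therefore changes $\overline M$ by at most $r^2/(Bt)$ in nuclear norm, hence also in Frobenius norm. Efron--Stein yields
\[
\E\|\overline M-\bar sI\|_F^2\le Nr^4/(Bt)^2=O(r^3/B).
\]
This is $o(r)$ for \RF, and also for \NT\ when $\ell\ge3$. Thus $\E\|M_1-\bar sI\|_F^2=o(r)$, and \eqref{eq:sc} becomes
\begin{equation}\label{eq:mp}
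t\bar s+\frac{\gamma\bar s}{1+\bar s}=1+o(1).
\end{equation}
The left side is increasing in $\bar s$, and it equals $1$ exactly at $\int(t+\gamma s)^{-1}\MP_{1/\gamma}(\de s)$. Convergence of the Stieltjes transform at every $t>0$ gives the claim. \qed

\subsection{Proof of Proposition \ref{prop:pop}}

Write $A=A_\kappa$ and $f_k=\proj_kf_d$. We work on the event $\mathcal G=\{U_{>\ell}\succeq cI\}$, on which $U_{>\ell}+p\kappa\succeq c'p\omega I$. By Assumption \ref{ass:level}.(a), $B=O(m)$ and $\sum_{k<\ell}B_k=o(m)$. By Lemma \ref{lem:high},
\begin{equation}\label{eq:Esmall}
\frac{\|E\|_F^2}{(p\omega)^2}=O_\P\Big(\frac{m^2}{d^{\ell+1}}+\frac{m^2}{pd}\Big)=o_\P(m).
\end{equation}

\step{Step 1. Traces.}
Let $R_0=(U_\ell+p\omega)^{-1}$ and $R_1=(U_\ell+U_{>\ell}+p\kappa)^{-1}$. Both have norm at most $C/(p\omega)$, and $R_1^{-1}-R_0^{-1}=E$. We have
\[
\hD_1(\kappa)=p-p\kappa\tr(U+p\kappa)^{-1},\qquad\tr\proj_\ell(I-A)=\tr U_\ell^{1/2}(U+p\kappa)^{-1}U_\ell^{1/2}.
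\]
Replacing $(U+p\kappa)^{-1}$ by $R_1$ changes each quantity by $o(m)$. Indeed, in each case we compare the traces of two positive contractions whose difference has rank at most ${\rm rank}\,U_{<\ell}=o(m)$.

Now replace $R_1$ by $R_0$. We have $\tr(R_0-R_1)=\tr R_0^2E-\tr R_0ER_1ER_0$. Here $\tr E=0$, and $R_0^2-(p\omega)^{-2}I$ has rank at most $B$ and norm at most $(p\omega)^{-2}$. So
\[
p\kappa\,|\tr(R_0-R_1)|\le\frac{\sqrt B\,\|E\|_F}{p\omega}+\frac{C\|E\|_F^2}{(p\omega)^2}.
\]
Since $\|U_\ell^{1/2}R_i\|^2\le\|R_i\|$ for $i=0,1$, we also have
\[
|\tr U_\ell(R_0-R_1)|=|\tr U_\ell^{1/2}R_1ER_0U_\ell^{1/2}|\le\frac{C\sqrt B\,\|E\|_F}{p\omega}.
\]
Both errors are $o_\P(m)$ by \eqref{eq:Esmall}. The nonzero eigenvalues of $U_\ell$ are the nonzero $p\theta_j$, and we obtain
\begin{equation}\label{eq:traces}
\hD_1(\kappa)=\frac v\omega+\frac\kappa\omega\sum_j\frac{\theta_j}{\theta_j+\omega}+o_\P(m),\qquad\tr\proj_\ell(I-A)=\sum_j\frac{\theta_j}{\theta_j+\omega}+o_\P(m).
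\end{equation}
On the other hand, \eqref{eq:nu} gives
\begin{equation}\label{eq:D1}
D_1(\kappa)=\frac v\omega+\frac\kappa\omega\,B\int\frac{\xi_\ell s}{\xi_\ell s+\omega}\,\rho(\de s).
\end{equation}
If $B=o(m)$, the degree-$\ell$ terms are negligible. If $B\asymp m$, Lemma \ref{lem:crit} applies. Either way $\hD_1(\kappa)=D_1(\kappa)+o_\P(m)$. When $B\asymp m$ we get in addition
\begin{equation}\label{eq:trA}
\frac1B\tr\proj_\ell A=\int\frac\omega{\omega+\xi_\ell s}\,\rho(\de s)+o_\P(1).
\end{equation}

\step{Step 2. Differentiation.}
We have $\kappa\partial_\kappa A=A-A^2$. Hence $\hD_2=(1+\kappa\partial_\kappa)\hD_1$, and likewise $D_2=(1+\kappa\partial_\kappa)D_1$. As functions of $\log\kappa$, $\hD_1$ and $D_1$ have second derivatives bounded by their own values. These are at most $\min(p,\tr K/\kappa)=O(m)$. Both sides of \eqref{eq:trA}, without the error term, have bounded second derivatives in $\log\kappa$.

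Apply Step 1 at $\kappa$ and at $\kappa e^h$, take difference quotients, and let $h\to0$ after $d\to\infty$. This gives $\hD_2(\kappa)=D_2(\kappa)+o_\P(m)$ and, when $B\asymp m$,
\begin{equation}\label{eq:trA2}
\frac1B\tr\proj_\ell A^2=\int\frac{\omega^2+\xi_\ell s\,v/p}{(\omega+\xi_\ell s)^2}\,\rho(\de s)+o_\P(1).
\end{equation}
For $\kappa=0$ the same conclusions hold without differentiation, since then $A^2=A$.

\step{Step 3. Non-critical degrees.}
On $\mathcal G$ we have $(I-A)^2\preceq I-A\preceq CK_W/\omega$. Thus, for any $f$,
\begin{equation}\label{eq:unlearnt}
\E\big[{\bf 1}_{\mathcal G}\|Af-f\|^2\big]\le C\<f,Kf\>/\omega .
\end{equation}
As $\sup_{k>\ell}\xi_k=o(1/m)$, this shows that $\|A\proj_{>\ell}f_d-\proj_{>\ell}f_d\|=o_\P(1)$.

Now let $d^k=o(m)$. We claim that
\begin{equation}\label{eq:low}
\Big\|Af_k-\frac\omega{\omega+\xi_k}f_k\Big\|=o_\P(1).
\end{equation}
If $p\xi_k\to0$, then $\xi_k/\omega\to0$ and \eqref{eq:unlearnt} applies. Otherwise $p(\omega+\xi_k)\to\infty$ by Assumption \ref{ass:level}.(b). Put $g=f_k/(\omega+\xi_k)$, so that $f_k=(K_W+\kappa)g+(v/p)g+(K-K_W)g$. Since $A(K_W+\kappa)=\kappa I$,
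\[
Af_k-\omega g=-(v/p)(I-A)g+A(K-K_W)g .
\]
The first term has norm at most $C/(p(\omega+\xi_k))$. For the second,
\[
\E\|(K-K_W)g\|^2\le\frac1N\E\|T(w)T(w)^*g/r\|^2\le\frac Cp\<g,Kg\>\le\frac C{p(\omega+\xi_k)}.
\]
This proves \eqref{eq:low}.

Suppose that $B=o(m)$. Then \eqref{eq:low} covers $k=\ell$ too. Also $\rho\Rightarrow\delta_1$, so the integral in \eqref{eq:bias} equals
\[
\frac{\omega^2}{(\omega+\xi_\ell)^2}+\frac{\xi_\ell\,v/p}{(\omega+\xi_\ell)^2}+o(1),
\]
and the middle term vanishes by Assumption \ref{ass:level}.(b). The proposition follows in this case.

\step{Step 4. The critical degree.}
Let $B\asymp m$. Since $A$ is a self-adjoint contraction, Step 3 shows that $Af_\ell$ is asymptotically orthogonal to the other components of $f_d$. It remains to evaluate $\|Af_\ell\|^2$.

Let $O$ be Haar distributed on $SO(d)$ and independent of $W$, and write $Of=f(O^\sT\cdot)$. Rotating all the weights conjugates $A$. Hence $(\|Af_\ell\|^2,\tr\proj_\ell A^2)$ has the same law as $(\|AOf_\ell\|^2,\tr\proj_\ell A^2)$. By Schur's lemma,
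\[
\E_O\|AOf_\ell\|^2=\|f_\ell\|^2\,\tr\proj_\ell A^2/B .
\]
Up to a constant factor, $V_\ell$ is isometric to the space of traceless symmetric tensors of order $\ell$, on which $O$ acts as $O^{\otimes\ell}$. So $\|Of_\ell-O'f_\ell\|\le\ell\|O-O'\|_F\|f_\ell\|$. The function $O\mapsto\|AOf_\ell\|^2$ is therefore $C$-Lipschitz, and its variance is $O(1/d)$. Together with \eqref{eq:trA2}, this completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:sep}}

We have $a_\sM=\lim\int t/(t+\gamma s)\,\rho(\de s)$ with $t=t_\sM$. When $\rho=\MP_{1/\gamma}$, substituting $a=t\bar s$ in \eqref{eq:mp} shows that this limit is $a(\gamma_0,t)$. The integral is strictly increasing in $t$, and $t_\NT\ge(1+1/\ell)\,t_\RF$ by \eqref{eq:chi}.

For \NT\ with $\ell=2$, both \eqref{eq:sc} and $\E M_1=\bar sI$ remain valid, and $t\bar s\to a_\NT$ by Step 2 of the proof of Lemma \ref{lem:crit}. Jensen's inequality in \eqref{eq:sc} gives $t\bar s+\gamma\bar s/(1+\bar s)\ge1-o(1)$. Hence $a_\NT\ge a(\gamma_0,t_\NT)$. \qed

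\section{Proof of Theorem \ref{thm:test}: test error}\label{sec:pf-test}

\subsection{Outline}

Call a random vector $z\in\R^p$ with $\Sigma=\E zz^\sT$ \emph{regular} if there are constants $C,\eta>0$ such that $p\le d^C$, $|z|\le d^C$, $\tr\Sigma\le C$ and, uniformly over deterministic matrices $M$,
\begin{equation}\label{eq:Q}
|z^\sT Mz-\tr\Sigma M|\le Cd^{-\eta}\|M\|\qquad\text{w.o.p.}
\end{equation}
Taking $M=I$ shows that $|z|^2\le C$ w.o.p.

\begin{proposition}\label{prop:reg}
Under Assumption \ref{ass:act}, there are sets of matrices $W$, with probability tending to one, on which $z(x)$ is regular given $W$. The bounds are uniform in $W$, and $\eta=\delta/10$.
\end{proposition}

The next proposition concerns any regular $z$ and any response $y$. Let
\[
\cR(a)=\E(y-\<a,z\>)^2,\qquad\hD_j(\kappa)=\tr\Sigma^j(\Sigma+\kappa)^{-j},\qquad A_\kappa y=y-z^\sT(\Sigma+\kappa)^{-1}\E[zy].
\]
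Let $\hk$ solve $\lambda/\kappa+\hD_1(\kappa)=n$. In our models these definitions agree with those of Section \ref{sec:pf-app}, with $A_\kappa$ acting as the identity on $y-f_d(x)$. Thus $\E(A_\kappa y)^2=\|A_\kappa f_d\|^2+\tau^2$ and $\cR(\ha)=R^{\rm test}_\sM(\lambda)+\tau^2$.

\begin{proposition}\label{prop:ridge}
Let $z$ be regular, $d^\eta\le n\le d^C$ and $\lambda\ge(\log d)^{-C}$. Suppose that $y^2$ is uniformly integrable and that $1-\hD_2(\hk)/n\ge c$. Then
\[
\cR(\ha)=\frac{\E(A_{\hk}y)^2}{1-\hD_2(\hk)/n}+o_\P(1).
\]
\end{proposition}

We also need two properties of the deterministic fixed point.

\begin{lemma}\label{lem:fixed}
We have $\omega_*:=\kappa_*+v/p\asymp1/m$. Under \eqref{eq:offpeak}, $n-D_2(\kappa_*)\ge cn$.
\end{lemma}

\begin{proof}
Let $C_0=\int u\,\nu(\de u)=v+\xi_\ell B\le\tr K$. Equation \eqref{eq:fixed} gives $\lambda/n\le\kappa_*\le(\lambda+C_0)/n$. By \eqref{eq:D1}, $n\ge D_1(\kappa_*)\ge v/\omega_*$. Together with $\omega_*\ge v/p$, this proves the first claim.

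If $n\ge(1+\eps/2)p$, the second claim follows from $D_2\le p$. Otherwise $n\kappa_*\ge\max(\lambda,v(1-n/p))\ge c$. Since $\nu(u>2C_0/n)\le n/2$,
\[
n-D_2(\kappa_*)=\frac\lambda{\kappa_*}+\int\frac u{u+\kappa_*}\cdot\frac{\kappa_*}{u+\kappa_*}\,\nu(\de u)\ge\frac{n\kappa_*}{n\kappa_*+2C_0}\cdot\frac n2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Let $\lambda_1=(\log d)^{-13}$.

\step{Step 1. The case $\lambda\ge\lambda_1$.}
Let $F(\kappa)=\lambda/\kappa+D_1(\kappa)$. The function $-\kappa F'(\kappa)=\lambda/\kappa+D_1-D_2$ is at least $cn$ at $\kappa_*$, by Lemma \ref{lem:fixed}. It changes by a factor of at most $e^{|h|}$ when $\kappa$ is multiplied by $e^h$. So for fixed $h\in(0,1)$,
\[
F(\kappa_*e^{-h})\ge n+c'hn,\qquad F(\kappa_*e^h)\le n-c'hn .
\]
Proposition \ref{prop:pop} at these two points, together with monotonicity, gives $\hk/\kappa_*\to1$ in probability. Both $\hD_2(\kappa)$ and $\|A_\kappa f_d\|^2$ change by a factor of at most $e^{2|h|}$ under $\kappa\mapsto\kappa e^h$. Proposition \ref{prop:pop} at $\kappa_*$ thus yields
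\[
\hD_2(\hk)=D_2(\kappa_*)+o_\P(n),\qquad\|A_{\hk}f_d\|^2=\Bias(\kappa_*)+o_\P(1).
\]
Applying Proposition \ref{prop:ridge} conditionally on $W$, which Proposition \ref{prop:reg} allows, proves \eqref{eq:main}.

\step{Step 2. The case $0\le\lambda<\lambda_1$.}
Now $|n/p-1|\ge\eps/2$, so Theorem \ref{thm:sv} applies. Its proof does not use the present theorem. Along a singular direction of $Z$ with singular value $s>0$, the estimators at $\lambda$ and at $\lambda_1$ differ by a multiplier of size at most $\lambda_1/s^3$. Lemma \ref{lem:bern} gives $n\Sigma\preceq2Z^\sT Z+CL\,I$. Hence, with probability tending to one,
\[
\|\hat f_\lambda-\hat f_{\lambda_1}\|^2\le\frac{\lambda_1^2}n\sum_iy_i^2\cdot\max_{s\ge s_{\min}(Z)}\frac{2s^2+CL}{s^6}\le\frac C{(\log d)^2}\cdot\frac1n\sum_iy_i^2=o_\P(1).
\]
It remains to compare the right side of \eqref{eq:main} at $\lambda$ and at $\lambda_1$. The function $\kappa_*(\lambda)$ is continuous on $[0,\lambda_1]$. For $\lambda>0$ its derivative is $1/(n-D_2(\kappa_*))\le C/n$. So it varies by $o(1/n)=o(\omega_*)$ on this interval. Both $\Bias$ and $D_2/n$ have $\kappa$-derivatives of size $O(1/\omega)$ there, so they vary by $o(1)$. Step 1 at $\lambda_1$ finishes the proof.
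\end{proof}

\subsection{Proof of Proposition \ref{prop:reg}}

Only \eqref{eq:Q} needs proof. Let $h=d^{-\delta/4}$. Obtain $\tilde\varphi$ from $\varphi$ by interpolating linearly across a window of length $h$ around each exceptional point, and by extending it by constants outside $[-\log d,\log d]$. Then $\sup|\tilde\varphi|=\tO(1)$, and $\tilde\varphi$ has Lipschitz constant $\tO(1/h)$. Let $\tilde z$ be the corresponding feature vector, so that
\[
|z-\tilde z|^2=\frac1N\sum_i(\varphi-\tilde\varphi)(\<w_i,x\>)^2 .
\]
Given $x$, the variables $\<w_i,x\>$ are i.i.d.\ and sub-Gaussian, with bounded density. Hence w.o.p.\ all of them lie in $[-\log d,\log d]$, and by the Chernoff bound at most $CNh$ of them lie in the windows. Thus $|z-\tilde z|=\tO(d^{-\delta/8})$ w.o.p.\ over $(W,x)$.

By Markov's inequality, for $W$ in a set of probability tending to one, the same bound holds w.o.p.\ over $x$. We may also assume that $\|W\|\le C(1+\sqrt{N/d})$ on this set \cite{Ver12}. Since $z$ is polynomially bounded, replacing $z$ by $\tilde z$ changes $z^\sT Mz$ and its mean by $\tO(d^{-\delta/8})\|M\|$, w.o.p.

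For \RF\ we have $\tilde z=N^{-1/2}\tilde\varphi(Wx)$, and for \NT\ we have $\tilde z=N^{-1/2}\tilde\varphi(Wx)\otimes x/\sqrt d$. In both cases $|\tilde z|=\tO(1)$, and $x\mapsto\tilde z$ has Lipschitz constant
\[
\tO\big(h^{-1}\|W\|/\sqrt N+d^{-1/2}\big)=\tO(d^{-\delta/4}).
\]
So $\tilde z^\sT M\tilde z$ is $\tO(d^{-\delta/4})\|M\|$-Lipschitz, and concentration on the sphere gives \eqref{eq:Q}. \qed

\subsection{Proof of Proposition \ref{prop:ridge}}

In this subsection we write $\kappa=\hk$, and
\[
\hS=Z^\sT Z,\qquad H=\hS+\lambda,\qquad H_i=H-z_iz_i^\sT,\qquad q_i=z_i^\sT H_i^{-1}z_i,\qquad\hq=\tr\Sigma H^{-1}.
\]
Let $q=n\kappa/\lambda-1$ and $\overline H=n\Sigma/(1+q)+\lambda$. The equation for $\kappa$ is equivalent to each of
\begin{equation}\label{eq:q}
q=\tr\Sigma\overline H^{-1},\qquad\qquad\frac q{1+q}=\frac{\hD_1(\kappa)}n .
\end{equation}
Both $q$ and $\hq$ are at most $\tr\Sigma/\lambda=\tO(1)$.

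\begin{lemma}\label{lem:q}
Let $z$ be regular, $d^\eta\le n\le d^C$ and $\lambda\ge(\log d)^{-C}$. Then w.o.p., for all $i$,
\[
n\Sigma\preceq\tO(1)H_i\preceq\tO(1)H,\qquad\qquad|\hq-q|+|q_i-q|=\tO(d^{-\eta}).
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:bern}. By the Sherman--Morrison formula, it implies
\begin{equation}\label{eq:rank1}
0\le\tr\Sigma(H_i^{-1}-H^{-1})=\frac{z_i^\sT H_i^{-1}\Sigma H_i^{-1}z_i}{1+q_i}=\tO(1/n).
\end{equation}
Applying \eqref{eq:Q} conditionally on the other samples, we get $q_i=\hq+\tO(d^{-\eta})$.

Let $M=\Sigma\overline H^{-1}$. It commutes with $\Sigma$, and $0\preceq M\preceq(1+q)I/n$. Hence $u=n\tr M\Sigma H^{-1}$ lies in $[0,(1+q)\hq]$. By \eqref{eq:Q} and \eqref{eq:rank1}, $n\,z_i^\sT H_i^{-1}Mz_i=u+\tO(d^{-\eta})$. Therefore
\[
q-\hq=\tr M(H-\overline H)H^{-1}=\sum_i\frac{z_i^\sT H_i^{-1}Mz_i}{1+q_i}-\frac u{1+q}=\frac{u\,(q-\hq)}{(1+q)(1+\hq)}+\tO(d^{-\eta}).
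\]
The coefficient of $q-\hq$ on the right lies in $[0,\hq/(1+\hq)]$. So $|q-\hq|\le(1+\hq)\,\tO(d^{-\eta})$.
\end{proof}

In Steps 1--3 we assume that $|y|\le n$ and $\E y^2\le C$. Exceptional events can then be ignored when taking expectations. Let $\ha_{(i)}$ be the estimator computed without sample $i$, and set $e_i=y_i-\<\ha_{(i)},z_i\>$ and $\hat e_i=y_i-\<\ha,z_i\>$. With ${\bf y}=(y_i)_{i\le n}$ and $\hat{\bf e}=(\hat e_i)_{i\le n}$, we have the standard identities
\begin{equation}\label{eq:loo}
e_i=(1+q_i)\hat e_i,\qquad\ha-\ha_{(i)}=H^{-1}z_ie_i,\qquad\hat{\bf e}=\lambda(ZZ^\sT+\lambda)^{-1}{\bf y},\qquad Z^\sT\hat{\bf e}=\lambda\ha .
\end{equation}
Since $|\hat{\bf e}|\le|{\bf y}|$, exchangeability gives $\E\hat e_1^2\le C$. Hence $\E\cR(\ha_{(1)})=\E e_1^2=\tO(1)$.

\step{Step 1. The training objective.}
Define
\[
g(\lambda)=\frac1n\E\,{\bf y}^\sT(ZZ^\sT+\lambda)^{-1}{\bf y},\qquad\qquad\bar g(\lambda)=\frac{\E[y\,A_\kappa y]}{n\kappa}.
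\]
Let $a_*=(\Sigma+\kappa)^{-1}\E[zy]$ and $h=A_\kappa y=y-\<a_*,z\>$. Then $\E[zh]=\kappa a_*$ and $\E h^2+\kappa|a_*|^2=\E[yh]\le C$. Let $h_1$ be the value of $h$ on the first sample. We compute $\E[h_1\hat e_1]$ in two ways. By exchangeability and \eqref{eq:loo},
\[
\E[h_1\hat e_1]=\lambda g(\lambda)-\frac\lambda n\<a_*,\E\ha\>.
\]
By Lemma \ref{lem:q}, and because $\ha_{(1)}$ is independent of the first sample,
\[
\E[h_1\hat e_1]=\frac{\E[h_1e_1]}{1+q}+\tO(d^{-\eta})=\frac{\E[yh]-\kappa\<a_*,\E\ha_{(1)}\>}{1+q}+\tO(d^{-\eta}).
\]
As $\kappa/(1+q)=\lambda/n$, this gives
\[
\lambda g(\lambda)-\lambda\bar g(\lambda)=\frac\lambda n\,\E\big[e_1\,a_*^\sT H^{-1}z_1\big]+\tO(d^{-\eta}).
\]
By exchangeability and $\kappa\ge\lambda/n$,
\[
\E(a_*^\sT H^{-1}z_1)^2=\frac1n\E\,a_*^\sT H^{-1}\hS H^{-1}a_*\le\frac{|a_*|^2}{n\lambda}\le\frac C{\lambda^2}.
\]
By Cauchy--Schwarz, we conclude that $\lambda|g(\lambda)-\bar g(\lambda)|=\tO(d^{-\eta})$.

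\step{Step 2. The expected risk.}
The map $\kappa\mapsto\lambda=n\kappa-\kappa\hD_1(\kappa)$ is convex, with derivative $n-\hD_2(\kappa)$. So $\kappa$ is a concave increasing function of $\lambda$. Also $A_\kappa/\kappa$ is the resolvent of the positive operator $y\mapsto z^\sT\E[zy]$, so $\E[yA_\kappa y]/\kappa$ is convex and decreasing in $\kappa$. Hence $\bar g$ is convex in $\lambda$, and
\[
-\bar g'(\lambda)=\frac{\E(A_\kappa y)^2}{n\kappa^2\,(n-\hD_2(\kappa))}.
\]
Moreover $|g''(\lambda)|\le C/\lambda^3$. Bound $\bar g'(\lambda)$ above and below by its difference quotients at $\lambda(1\pm d^{-\eta/2})$, and apply Step 1 at these points and at $\lambda$. We obtain $\lambda^2|g'(\lambda)-\bar g'(\lambda)|=\tO(d^{-\eta/2})$. Since $\E\hat e_1^2=-\lambda^2g'(\lambda)$ and $\lambda(1+q)=n\kappa$,
\begin{equation}\label{eq:mean}
\E\cR(\ha_{(1)})=(1+q)^2\,\E\hat e_1^2+\tO(d^{-\eta})=\frac{\E(A_\kappa y)^2}{1-\hD_2(\kappa)/n}+\tO(d^{-\eta/2}).
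\end{equation}

\step{Step 3. Concentration.}
Let $\Delta_i=\ha-\ha_{(i)}$. By Lemma \ref{lem:q} and $z_i^\sT H^{-1}z_i\le1$, w.o.p.
\begin{equation}\label{eq:stab}
\Delta_i^\sT\Sigma\Delta_i\le\tO(1/n)\,e_i^2 .
\end{equation}
Assume now that $|y|\le\log d$. The following bounds hold w.o.p. From $\ha^\sT H\ha\le|{\bf y}|^2$ we get $\ha^\sT\Sigma\ha=\tO(1)$ and $|\ha|^2=\tO(n)$, and the same is true of $\ha_{(i)}$. Applying \eqref{eq:Q} with $M=\ha_{(i)}\ha_{(i)}^\sT$ gives $\max_ie_i^2=\tO(nd^{-\eta})$. Also $\sum_ie_i^2=\tO(n)$ by \eqref{eq:loo}.

Let $b=\E[z(y-\<a,z\>)]$ evaluated at $a=\ha$. Then $b=\Sigma^{1/2}b'$ with $|b'|^2\le\cR(\ha)=\tO(1)$, so
\[
\sum_i(b^\sT H^{-1}z_i)^2\le b^\sT H^{-1}b=\tO(1/n).
\]
Since $\cR(\ha_{(i)})-\cR(\ha)=2e_i\,b^\sT H^{-1}z_i+\Delta_i^\sT\Sigma\Delta_i$, we obtain
\[
\sum_i\big(\cR(\ha_{(i)})-\cR(\ha)\big)^2\le\tO(1/n)\max_ie_i^2=\tO(d^{-\eta}).
\]
By Efron--Stein, ${\rm Var}\,\cR(\ha)\to0$. The same bound gives $\E|\cR(\ha)-\cR(\ha_{(1)})|\to0$. With \eqref{eq:mean}, this proves the proposition when $|y|\le\log d$.

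\step{Step 4. Removing the truncation.}
Write $y=y'+y''+y'''$, splitting according to whether $|y|\le\log d$, $\log d<|y|\le n$ or $|y|>n$. By uniform integrability, $y''$ and $y'''$ tend to zero in mean square. Because $\ha$ is linear in the responses, $\cR(\ha)^{1/2}$ is a seminorm in $y$. So is the square root of the claimed limit, and the latter is at most $C(\E y^2)^{1/2}$.

It therefore suffices to show that $\cR(\ha)=o_\P(1)$ for the responses $y''$ and $y'''$. For $y''$, this follows from \eqref{eq:mean} and \eqref{eq:stab}. For $y'''$, all the observed responses vanish with probability at least $1-C/n$. In that case $\ha=0$ and $\cR(\ha)=\E(y''')^2\to0$. \qed

\section{Proof of Theorem \ref{thm:sv}: smallest singular value}\label{sec:pf-sv}

Fix $W$ such that $z$ is regular and $U\succeq cI$. By Proposition \ref{prop:reg} and Lemma \ref{lem:high}, this has probability tending to one. The vector $U^{-1/2}z$ is again regular, and $s_{\min}(Z)\ge\sqrt c\,s_{\min}(ZU^{-1/2})$. We may therefore assume that $\Sigma=I/p$. Then $|z|^2\le2$ w.o.p. For a set $J$ of samples, let $Z_J$ be the corresponding submatrix of $Z$. By Lemma \ref{lem:bern},
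\begin{equation}\label{eq:upper}
\|Z_J\|^2\le CL\quad\text{w.o.p., for each fixed }J\text{ with }|J|\le p.
\end{equation}

\step{Case 1. $n\le(1-\eps)p$.}
Partition the samples into at most $2(\log d)^6$ blocks, each of size at most $p/(\log d)^6$. Fix a block $J$, and condition on the samples outside it. Let $\Pi$ be the projection onto the orthogonal complement of their feature vectors, so that ${\rm rank}\,\Pi\ge\eps p$. We claim that w.o.p.
\begin{equation}\label{eq:schur}
Z_J\Pi Z_J^\sT\succeq(\eps/2)I .
\end{equation}
By \eqref{eq:Q}, the diagonal entries are at least $\eps-o(1)$.

For the off-diagonal part, take disjoint $J_1,J_2\subset J$ and condition also on $Z_{J_2}$. The vectors $\zeta_i=Z_{J_2}\Pi z_i$, $i\in J_1$, are i.i.d. By \eqref{eq:upper}, their second moment matrix is at most $(CL/p)I$. By \eqref{eq:Q}, w.o.p.
\[
|\zeta_i|^2\le2|J_2|/p+CLd^{-\eta}\le3(\log d)^{-6}.
\]
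Lemma \ref{lem:bern} now gives $\|Z_{J_1}\Pi Z_{J_2}^\sT\|^2\le C(\log d)^{-3}$ w.o.p.

Bisect $J$ recursively. This writes the off-diagonal part of $Z_J\Pi Z_J^\sT$ as a sum of $O(\log d)$ matrices, one for each level. Each of them is block diagonal, and each of its blocks consists of one matrix $Z_{J_1}\Pi Z_{J_2}^\sT$ and its transpose. At most $|J|$ pairs $(J_1,J_2)$ occur. So the off-diagonal part has norm $O((\log d)^{-1/2})$ w.o.p., which proves \eqref{eq:schur}.

Thus \eqref{eq:schur} holds for all blocks simultaneously. For a unit vector $\alpha\in\R^n$, choose a block with $|\alpha_J|^2\ge(\log d)^{-6}/2$. Then
\[
|Z^\sT\alpha|^2\ge|\Pi Z^\sT\alpha|^2=|\Pi Z_J^\sT\alpha_J|^2\ge(\eps/4)(\log d)^{-6}.
\]

\step{Case 2. $n\ge(1+\eps)p$.}
Take disjoint sets of samples $J_1,J_2$ of sizes $\lceil(1+\eps/2)p\rceil$ and $\lfloor\eps p/3\rfloor$. Let $\lambda=(\log d)^{-4}$, and let $F\subset\R^p$ be the span of the eigenvectors of $Z_{J_1}^\sT Z_{J_1}$ with eigenvalue at most $\lambda$.

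Apply Lemma \ref{lem:q} to the samples in $J_1$. By \eqref{eq:q}, $q/(1+q)\le p/|J_1|$, so $q\le2/\eps$. Hence w.o.p.
\[
\dim F\le2\lambda\tr(Z_{J_1}^\sT Z_{J_1}+\lambda)^{-1}=2\lambda p\,\hq\le C\lambda p .
\]
Condition on $Z_{J_1}$. By \eqref{eq:Q}, the projection of $z_i$ onto $F$, for $i\in J_2$, has squared norm at most $C\lambda$ w.o.p. Since $L\lambda\to0$, Lemma \ref{lem:bern} gives $|Z_{J_2}a|^2\ge(\eps/7)|a|^2$ for all $a\in F$, w.o.p.

Write a unit vector as $a=a'+a''$ with $a'\in F$ and $a''\perp F$, and let $c_0>0$ be a small constant. If $|a''|\ge c_0/\sqrt L$, then
\[
|Z_{J_1}a|^2\ge\lambda|a''|^2\ge c_0^2(\log d)^{-7}.
\]
Otherwise $|a'|\ge1/2$, and \eqref{eq:upper} gives $|Z_{J_2}a|\ge\frac12\sqrt{\eps/7}-\sqrt C\,c_0\ge c$. In both cases $|Za|^2\ge c(\log d)^{-7}$. \qed

\end{document}
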